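\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\gl{\mathsf{GL}}
\newcommand\glp{\mathsf{GLP}}
\newcommand\lo{\mathsf L}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathcal I}
\newcommand\UU{\mathcal U}
\newcommand\mc{\mathfrak c}
\newcommand\model{\mathfrak M}
\newcommand\inter[1]{\llbracket #1\rrbracket}
\newcommand\set[1]{\{#1\}}
\newcommand\tup[1]{\langle #1\rangle}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\conc{{}^\frown}
\newcommand\tp{\operatorname{tp}}

\title[Strong completeness for languages of arbitrary size]{Strong Completeness of Provability Logic for Languages of Arbitrary Size}
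\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that one natural space makes $\gl(\PP)$ strongly complete for every set of variables $\PP$: the universe of sets, with the interval topology defined as it is on the ordinals. This answers a question of Aguilera and Fern\'andez-Duque and the single-space problem recorded by Golshani and Zoghifard. We then find the exact bound in terms of tightness. Each of $\gl(\PP)$ and $\glp(\PP)$ is strongly complete with respect to a space of tightness at most $\lambda$ if and only if $|\PP|\le2^\lambda$, and locally compact Hausdorff spaces never suffice beyond the continuum. Finally, if $2^{<\kappa}\le2^\lambda$, then one space of cardinality $\lambda$ suffices for $\kappa$ variables. Thus under Martin's axiom one countable space handles continuum many variables, a statement which we show is not provable in ZFC.
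\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem, studied in \cite{AF,GSZ,GZ}, of finding topological spaces for which provability logic is strongly complete in uncountable languages.

For a set $\PP$ of propositional variables, $\gl(\PP)$ is the least normal modal logic over $\PP$ containing L\"ob's schema $\Box(\Box\varphi\to\varphi)\to\Box\varphi$. Its polymodal extension $\glp(\PP)$ has modalities $[n]$ for $n<\omega$, each obeying $\gl$, and the further schemata
\[
[m]\varphi\to[n]\varphi,\qquad \langle m\rangle\varphi\to[n]\langle m\rangle\varphi\qquad(m<n).
\]
A logic is \emph{strongly complete} with respect to a space if every consistent set of formulas holds at some point of the space under some valuation.

Segerberg \cite{Seg} proved the completeness of $\gl$ for finite trees, and Esakia \cite{Esa} identified it as the logic of the derived set operator on scattered spaces. By the theorem of Abashidze \cite{Aba} and Blass \cite{Bla}, the single ordinal $\omega^\omega$ with its interval topology $\II_1$ is enough for completeness. Aguilera and Fern\'andez-Duque \cite{AF} obtained strong completeness with respect to $(\omega^\omega+1,\II_1)$ for countable $\PP$. They asked whether, for each uncountable $\PP$, some natural space plays the same role. For $\glp$, completeness with respect to a countable space is due to Beklemishev and Gabelaia \cite{BG13}, and strong completeness with respect to the class of all $\glp$-spaces to Shamkanov \cite{Sha}.

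Golshani, Stepanov and Zoghifard \cite{GSZ} showed that the consistent set
\[
\Gamma_\kappa=\set{\Diamond p_\xi:\xi<\kappa}\cup\set{\Box(p_\xi\to\Diamond p_\eta):\xi<\eta<\kappa}
\]
has no ordinal model when $\kappa>\mc$, and gave similar bounds for the generalised Icard topologies. They also proved strong completeness for $\kappa$ variables with respect to the class of $\kappa$-bouquet spaces. Golshani and Zoghifard \cite{GZ} then showed that $(\omega^\omega+1,\II_1)$ still suffices when $|\PP|\le\aleph_1$ or $|\PP|<\mathfrak p$, and recorded as open whether a single space suffices in general. For a fixed $\PP$ one can, of course, take the disjoint sum of one model for each consistent set. The issue is whether there is a space defined without reference to these sets, and how small a suitable space can be.

In this paper we give such a space and obtain sharp bounds on size. The definition of $\II_1$ makes sense for any well-founded partial order. We apply it to the universe $V$, ordered by the transitive closure of $\in$, and call the resulting topology $\II$. The ordinals with $\II_1$ form an open subspace of $(V,\II)$. Our results are as follows.
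\begin{enumerate}[(A)]
\item $\gl(\PP)$ is strongly complete with respect to $(V,\II)$ for every $\PP$. For $|\PP|\le\kappa$, an explicit open subspace $\Omega_\kappa$ of cardinality $\kappa$ suffices (Theorem~\ref{thm:V}).
\item Each of $\gl(\PP)$ and $\glp(\PP)$ is strongly complete with respect to a space of tightness at most $\lambda$ if and only if $|\PP|\le2^\lambda$ (Theorem~\ref{thm:exact}). If $|\PP|>\mc$, then $\gl(\PP)$ is not strongly complete even for the class of all locally compact Hausdorff scattered spaces (Theorem~\ref{thm:compact}).
\item If $2^{<\kappa}\le2^\lambda$, then each of the two logics in $\kappa$ variables is strongly complete with respect to one Hausdorff space of cardinality $\lambda$ (Theorem~\ref{thm:small}). The arithmetical hypothesis cannot be omitted (Theorem~\ref{thm:converse}).
\end{enumerate}
By (B), the languages of size at most continuum are exactly those which countably tight spaces can handle. We also show that $\Omega_\kappa$ handles $\kappa^+$ variables under the two-cardinal transfer principle, and that this can fail above a strongly compact cardinal. In $L$, therefore, $\Omega_\kappa$ is as good as any space of its cardinality. We do not determine the exact bound for the ordinal spaces themselves.

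The positive results rest on gluing models along a filter, an idea which comes from Shehtman's ultrabouquets \cite{She} and is used in \cite{AF,Sha,GSZ}. Other borrowed ideas are credited where they occur.

\section{Preliminaries}

We work in ZFC; $\kappa$ and $\lambda$ are infinite cardinals. In a topological model, $\inter{\Diamond\varphi}=d\inter\varphi$, where $d(A)$ is the set of limit points of $A$. Thus $\Box\varphi$ holds at $x$ if and only if $\varphi$ holds on a punctured neighbourhood of $x$. Truth is unchanged by passing to an open subspace. In $\glp$, the modality $[n]$ is interpreted by a topology $\tau_n$.

For $\lo\in\set{\gl,\glp}$, an \emph{$\lo$-space} is a space in which $\lo$ is valid. The $\gl$-spaces are the scattered spaces; see \cite{BG14}. Topological properties of a $\glp$-space refer to $\tau_0$. Every scattered space becomes a $\glp$-space when $\tau_n$ is taken to be discrete for $n\ge1$. Hence a $\gl$-consistent set is $\glp$-consistent, with $\Box$ read as $[0]$.

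We write $\rho(x)$ for the Cantor--Bendixson rank of a point of a scattered space. Every $x$ has a punctured neighbourhood consisting of points of smaller rank. A space has \emph{tightness at most $\lambda$} if every point in the closure of a set $A$ is in the closure of a subset of $A$ of size at most $\lambda$.

A \emph{finite model} is a finite transitive irreflexive Kripke model. The \emph{height} of a point $w$ in it is the largest $n$ with $w\models\Diamond^n\top$. Such a point sees points of all smaller heights and of no other height. Every $\gl$-consistent formula holds at a point of a finite model \cite{Seg}.

\begin{fact}\label{fact:logic}
Let $\lo\in\set{\gl,\glp}$.
\begin{enumerate}[(1)]
\item There is a countable Hausdorff $\lo$-space in which every $\lo$-consistent formula is satisfiable.
\item $\lo$ has the Craig interpolation property.
\item There are only countably many maximal $\lo$-consistent sets of variable-free formulas.
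\end{enumerate}
\end{fact}

For $\gl$, the space in (1) is $\omega^\omega$, and (2) and (3) can be found in \cite{Boo}. For $\glp$, clause (1) is from \cite{BG13}, where the space is based on $\varepsilon_0$, and (2) is from \cite{Ign}. Clause (3) follows from Icard's description \cite{Ica} of these sets by sequences of ordinals $\alpha_n\le\varepsilon_0$ with $\alpha_{n+1}\le\ell(\alpha_n)$, where $\ell$ is the end logarithm. Each such sequence is constantly $\varepsilon_0$ or eventually $0$.

We need three results from set theory. The first is a form of the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng}.

\begin{fact}\label{fact:hmp}
If $|\PP|\le2^\lambda$ and $\mathcal A$ is non-empty and countable, then there are functions $v_\nu:\PP\to\mathcal A$, $\nu<\lambda$, such that every finite partial function from $\PP$ to $\mathcal A$ is contained in one of them.
\end{fact}

We say that a property holds for \emph{all large} $t\in[\kappa]^{<\omega}$ if it holds for all $t$ containing some fixed finite set. The corresponding filter on $[\kappa]^{<\omega}$ is regular, and the next fact is \cite[Lemma~4]{KS02} for this filter.

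\begin{fact}[Kennedy--Shelah]\label{fact:square}
Assume the two-cardinal transfer principle $\tup{\aleph_0,\aleph_1}\to\tup{\kappa,\kappa^+}$. Then there are $n_t<\omega$ and $u_t(\zeta)\subseteq\zeta$, for $t\in[\kappa]^{<\omega}$ and $\zeta<\kappa^+$, such that:
\begin{enumerate}[(1)]
\item $|u_t(\zeta)|<n_t$;
\item if $\xi\in u_t(\zeta)$, then $u_t(\xi)=u_t(\zeta)\cap\xi$;
\item each finite subset of $\zeta$ is contained in $u_t(\zeta)$ for all large $t$.
\end{enumerate}
\end{fact}

The transfer principle holds when $\kappa^{<\kappa}=\kappa$, by Chang, and for every $\kappa$ in $L$, by Jensen; see \cite{KS02}.

\begin{fact}[{Kojman--Shelah \cite[Theorem~3.10]{KoS}}]\label{fact:universal}
If $\kappa$ is regular and $\mu^+<\kappa<2^\mu$ for some cardinal $\mu$, then no linear order of size $\kappa$ embeds all linear orders of size $\kappa$.
\end{fact}

\section{Strong Completeness for the Universe of Sets}

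\begin{dfn}
The \emph{interval topology} $\II$ of a well-founded strict partial order $(W,\prec)$ is generated by the sets $\set{y:y\preceq x}$ and $\set{y:y\succ x}$, for $x\in W$.
\end{dfn}

This topology is scattered, since a minimal element of a set is isolated in it. It is generated by the Kripke topology of downward closed sets together with all derived sets of that topology. So it arises from the Kripke frame by the usual successor operation on scattered topologies \cite{BG14}, just as $\II_1$ does on the ordinals.

On $V$, let $a\prec b$ mean that $a$ belongs to the transitive closure of $b$. A transitive set or class, with its own interval topology, is an open subspace of $(V,\II)$. In particular every point has a neighbourhood which is a set, so satisfiability in $V$ just means satisfiability in some transitive set.

Fix $\kappa$ and set $\Lambda=[\kappa]^{<\omega}$. Let $\Omega_\kappa$ be the set of finite sequences
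\[
x=\tup{(s_1,j_1,n_1),\dots,(s_k,j_k,n_k)},\qquad s_i\in\Lambda,\quad j_i,n_i<\omega,\quad n_1>\dots>n_k.
\]
Put $r(x)=n_k$, and $r(\varnothing)=\omega$. Say that $y$ is \emph{to the left of} $x$ if the sequences differ at some common position and, at the first such position, the $\Lambda$-coordinate of $y$ is a proper subset of that of $x$. Let $y\prec x$ if $y$ properly extends $x$ or is to the left of $x$. Let $T_x$ consist of $x$ and its extensions, and for $s\in\Lambda$ put
\[
N(x,s)=\bigcup\set{T_{x\conc(t,j,n)}:s\subseteq t\in\Lambda,\ j<\omega,\ n<r(x)}.
\]
The order on $T_x$ is obtained from $(\Lambda,\subsetneq)$ by replacing each $t$ with the unordered sum of the $T_{x\conc(t,j,n)}$ and adding $x$ on top. By induction on $r(x)$, it is a well-founded strict partial order. We give $\Omega_\kappa=T_\varnothing$ its interval topology. It is an analogue of $\omega^\omega+1$ in which $\Lambda$ takes the place of $\omega$.

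\begin{lem}\label{lem:base}
The sets $\set x\cup N(x,s)$, $s\in\Lambda$, are clopen and form a local base at $x$. The space $\Omega_\kappa$ is Hausdorff.
\end{lem}

\begin{proof}
Let $\tau$ be the topology in which $O$ is open if each $x\in O$ has some $N(x,s)\subseteq O$. Since $N(y,\varnothing)=T_y\setminus\set y$, the sets in the statement are $\tau$-open and form local bases for $\tau$.

If $y\preceq x$, then all points of $T_y$ are $\preceq x$. Suppose $y\succ a$. If $a$ is to the left of $y$, it is to the left of all points of $T_y$. Otherwise $a$ extends some $y\conc(t,j,n)$, and $a$ is to the left of all points of $N(y,s)$ for $s\supsetneq t$. Hence $\II\subseteq\tau$.

For the converse, we first show that $T_x$ is $\II$-open. If all $\Lambda$-coordinates of $x$ are empty, then $T_x=\set{y:y\preceq x}$. Otherwise let $m$ be the last position with $s_m\ne\varnothing$. Obtain $a$ by keeping the first $m$ entries of $x$ and deleting one element from $s_m$. Every point of $T_x$ is $\succ a$. A point to the left of $x$ first differs from $x$ at a position $\le m$, and so is not $\succ a$. Thus $T_x=\set{y:a\prec y\preceq x}$. If $r(x)=0$, then $T_x=\set x$. If $r(x)>0$, then
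\[
x\in T_x\cap\set{y:y\succ x\conc(s,0,0)}\subseteq\set x\cup N(x,s).
\]
Hence $\tau=\II$.

Finally, let $y\notin\set x\cup N(x,s)$. If $x$ extends some $y\conc(t,j,n)$, then $N(y,s')$ misses $T_x$ for $s'\not\subseteq t$. Otherwise $T_y$ misses $\set x\cup N(x,s)$. So the basic sets are closed. As the space is scattered, it is $T_0$, and therefore Hausdorff.
\end{proof}

\begin{lem}\label{lem:embed}
$\Omega_\kappa$ is homeomorphic to an open subspace of a transitive set of cardinality $\kappa$.
\end{lem}

\begin{proof}
Call $x$ a leaf if $r(x)=0$. Assign to the leaves distinct sets $e_x$ of the form $\set{\xi,\kappa}$ with $\xi<\kappa$. Define recursively
\[
F(x)=\begin{cases}\set{F(y):y\prec x}\cup\set{e_x}&\text{if $x$ is a leaf,}\\ \set{F(y):y\prec x}&\text{otherwise.}\end{cases}
\]
Each $e_x$ has set-theoretic rank $\kappa+1$, and each $F(x)$ has larger rank. The transitive closure of $\set{F(x)}$ is
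\begin{equation}\label{eq:tc}
\set{F(y):y\preceq x}\cup\set{e_y:y\preceq x\text{ a leaf}}\cup(\kappa+1).
\end{equation}

The map $F$ is injective. Otherwise take a minimal $x$ with $F(x)=F(x')$ for some $x'\ne x$. Then $x$ and $x'$ are incomparable, and neither is a leaf, as one sees from the elements of rank $\kappa+1$. Let $y$ be an immediate extension of $x$. Then $F(y)\in F(x')$, so $y\prec x'$ by the minimality of $x$. But $y$, like $x$, is incomparable with $x'$.

Let $M$ be the set \eqref{eq:tc} for $x=\varnothing$. The range of $F$ is the union of the open sets $\set{z\in M:z\succ e_y}$. By \eqref{eq:tc}, the preimages under $F$ of the subbasic sets of $M$ are the subbasic sets of $\Omega_\kappa$, the empty set, the whole space, and the sets $\set{x:x\succeq y}$ for leaves $y$. The last are open because leaves are isolated. So $F$ is a homeomorphism onto its range.
\end{proof}

\begin{lem}\label{lem:pullback}
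Let $w$ be a point of a finite model $\model$ whose height is $r(x)$. There are a map $f:T_x\to\model$ with $f(x)=w$ and a valuation on $T_x$ such that $y$ and $f(y)$ satisfy the same formulas, for each $y\in T_x$.
\end{lem}

\begin{proof}
Suppose $f(y)$ is defined and has height $r(y)$. For $n<r(y)$, list the points of height $n$ seen by $f(y)$ in an $\omega$-sequence, with repetitions, and map each $y\conc(t,j,n)$ to the $j$-th of them. For every $s$, the image of $N(y,s)$ is then exactly the set of points seen by $f(y)$. Pull the valuation back along $f$, and use Lemma~\ref{lem:base} and induction on formulas.
\end{proof}

For $\sigma:\PP\to\PP$, let $\sigma\varphi$ be the result of replacing each $p$ in $\varphi$ by $\sigma(p)$.

\begin{prop}\label{prop:approx}
Let $\Gamma$ be maximal $\gl(\PP)$-consistent. Suppose there are finite sets $\Delta_t\subseteq\Gamma$ and maps $\sigma_t:\PP\to\PP$, for $t\in\Lambda$, such that each $\varphi\in\Gamma$ satisfies $\sigma_t\varphi\in\Delta_t$ for all large $t$. Then $\Gamma$ is satisfiable in $\Omega_\kappa$.
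\end{prop}

\begin{proof}
Let $\alpha=\sup\set{n:\Diamond^n\top\in\Gamma}\le\omega$. Fix $t\in\Lambda$. For each finite $n\le\alpha$, choose a point of a finite model satisfying $\Delta_t$ and $\Diamond^n\top$, and also $\Box^{\alpha+1}\bot$ if $\alpha$ is finite. This is possible because all these formulas belong to $\Gamma$. Restrict the model to the points seen by the chosen point, and reinterpret each $p$ by the old value of $\sigma_t(p)$. We obtain a countable family $\mathcal M_t$ of finite models such that:
\begin{enumerate}[(i)]
\item the heights of the points of the members of $\mathcal M_t$ are exactly the numbers less than $\alpha$;
\item if $\Box\varphi\in\Gamma$, then for all large $t$, $\varphi$ holds everywhere in every member of $\mathcal M_t$;
\item if $\Diamond\varphi\in\Gamma$, then for all large $t$, $\varphi$ holds somewhere in some member of $\mathcal M_t$.
\end{enumerate}

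Choose $x\in\Omega_\kappa$ with $r(x)=\alpha$. For $t\in\Lambda$ and $n<\alpha$, enumerate by $j<\omega$ all pairs $(\model,w)$ with $\model\in\mathcal M_t$ and $w\in\model$ of height $n$. On $T_{x\conc(t,j,n)}$, use the valuation which Lemma~\ref{lem:pullback} gives for the $j$-th pair. These open sets partition $T_x\setminus\set x$. Make $p$ true at $x$ exactly when $p\in\Gamma$.

If $\Box\varphi\in\Gamma$, then by (ii) $\varphi$ holds throughout some $N(x,s)$, so $x\models\Box\varphi$. If $\Box\varphi\notin\Gamma$, then $\Diamond\neg\varphi\in\Gamma$. By (i) and (iii), $\varphi$ fails somewhere in every $N(x,s)$, so $x\not\models\Box\varphi$. Every formula is a Boolean combination of variables and boxed formulas, and hence $x\models\Gamma$.
\end{proof}

\begin{thm}\label{thm:V}
If $|\PP|\le\kappa$, then $\gl(\PP)$ is strongly complete with respect to $\Omega_\kappa$, and with respect to $(H(\kappa^+),\II)$. Consequently, $\gl(\PP)$ is strongly complete with respect to $(V,\II)$ for every set $\PP$.
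\end{thm}

\begin{proof}
Enumerate a maximal consistent set as $\set{\varphi_\xi:\xi<\kappa}$. Apply Proposition~\ref{prop:approx} with $\Delta_t=\set{\varphi_\xi:\xi\in t}$ and $\sigma_t$ the identity. By Lemma~\ref{lem:embed}, $\Omega_\kappa$ is homeomorphic to an open subspace of $H(\kappa^+)$, which is open in $V$.
\end{proof}

\section{Strong Completeness for Languages of Size \texorpdfstring{$\kappa^+$}{kappa+}}

The countable space $\omega^\omega+1$ handles $\aleph_1$ variables \cite{GZ}. In this section we ask whether $\Omega_\kappa$ likewise handles $\kappa^+$ variables. The downward recursion in the next proof is adapted from \cite{KS02}.

\begin{thm}\label{thm:successor}
Assume $\tup{\aleph_0,\aleph_1}\to\tup{\kappa,\kappa^+}$. If $|\PP|\le\kappa^+$, then $\gl(\PP)$ is strongly complete with respect to $\Omega_\kappa$.
\end{thm}

\begin{proof}
We may assume $\PP=\set{p_\zeta:\zeta<\kappa^+}$. Let $\Gamma$ be maximal consistent, and take $u_t(\zeta)$ as in Fact~\ref{fact:square}. Fix $t\in\Lambda$. The relation $\xi\in u_t(\zeta)$ makes $\kappa^+$ into a forest with finitely many levels.

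For $\zeta$ on level $m$, let $\bar p_\zeta$ be the list of the $m+1$ variables with indices in $u_t(\zeta)\cup\set\zeta$, in increasing order. The \emph{label} of $\zeta$ is the set of formulas $\psi(v_0,\dots,v_m)$ with at most $|t|$ symbols such that $\psi(\bar p_\zeta)\in\Gamma$. Working down from the highest level, define the \emph{type} of $\zeta$ to be the pair consisting of its label and the set of types of its immediate successors. Only finitely many types occur on each level.

Choose one root of each type. Above each chosen node, choose one immediate successor of each type occurring among its immediate successors. The chosen nodes form a finite set $S$. By recursion on levels we obtain $h:\kappa^+\to S$ which preserves types, roots and the immediate successor relation. Set $\sigma_t(p_\zeta)=p_{h(\zeta)}$ and
\[
\Delta_t=\set{\psi(\bar p_\zeta):\zeta\in S\text{ and $\psi$ is in the label of }\zeta}.
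\]
Then $\Delta_t$ is a finite subset of $\Gamma$, and $\sigma_t$ sends $\bar p_\zeta$ to $\bar p_{h(\zeta)}$.

Given $\varphi\in\Gamma$, choose $\zeta$ above the indices of its variables. For all large $t$ we have $\varphi=\psi(\bar p_\zeta)$ for some $\psi$ in the label of $\zeta$. Since $h$ preserves labels, $\sigma_t\varphi=\psi(\bar p_{h(\zeta)})\in\Delta_t$. Now apply Proposition~\ref{prop:approx}.
\end{proof}

Large cardinals are known to obstruct the principle in Fact~\ref{fact:square} at singular cardinals \cite{KS04}. They also obstruct its modal consequence.

\begin{thm}\label{thm:singular}
Let $\delta$ be strongly compact and let $\kappa>\delta$ be a strong limit cardinal of cofinality $\omega$. If $|\PP|=\kappa^+$, then $\gl(\PP)$ is not strongly complete with respect to $\Omega_\kappa$.
\end{thm}

\begin{proof}
By Solovay's theorem \cite[Chapter~20]{Jec}, $2^\kappa=\kappa^+$. Order the functions $\kappa^+\to2$ lexicographically, and let $Q$ be the set of those which are eventually $0$. Then $|Q|=\kappa^+$. The set
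\[
\set{\Diamond p_a:a\in Q}\cup\set{\Box(p_b\to\Diamond p_a):a<b\text{ in }Q}
\]
is consistent, as each finite subset holds in a finite chain. Suppose it holds at $x\in\Omega_\kappa$, and put
\[
f_a(s)=\min\set{r(y):y\in N(x,s),\ y\models p_a}<\omega.
\]
For $a<b$, choose $s_{ab}$ so that $p_b\to\Diamond p_a$ holds on $N(x,s_{ab})$. Then $f_a(s)<f_b(s)$ for all $s\supseteq s_{ab}$.

Let $\tup{\kappa_n:n<\omega}$ be an increasing sequence of infinite cardinals with supremum $\kappa$. Let $Q_n$ be the ultrapower of $(\omega,<)$ by a fine ultrafilter on $[\kappa_n]^{<\omega}$, and let $g_n(a)\in Q_n$ be represented by the restriction of $f_a$. If $a<b$ and $s_{ab}\subseteq\kappa_n$, then $g_n(a)<g_n(b)$.

Fix a countably complete fine ultrafilter $\UU$ on $[Q]^{<\delta}$, and let $z:\kappa^+\to2$ be outside $Q$. For $A\in[Q]^{<\delta}$, follow a sufficiently long initial segment of $z$ by zeros to get $z_A\in Q$ which compares with each member of $A$ as $z$ does. Set
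\[
C_n(z)=\set{v\in Q_n:v<g_n(z_A)\text{ for $\UU$-almost all }A}.
\]
Let $a\in Q$ and $a<z$. By fineness and countable completeness, there is $m$ such that $a<z_A$ and $s_{az_A}\subseteq\kappa_m$ for almost all $A$. Hence $g_n(a)\in C_n(z)$ for all $n\ge m$. Symmetrically, if $a>z$, then $g_n(a)\notin C_n(z)$ for all sufficiently large $n$.

Thus $\tup{C_n(z):n<\omega}$ determines $\set{a\in Q:a<z}$. It therefore determines $z$, since between any two functions outside $Q$ there is one in $Q$. As $|Q_n|\le2^{\kappa_n}$, we get $2^{\kappa^+}\le\prod_n2^{|Q_n|}\le\kappa^{\aleph_0}\le\kappa^+$, a contradiction.
\end{proof}

\section{Tightness and Models of \texorpdfstring{$\Gamma_\kappa$}{Gamma kappa}}

The incompleteness proofs of \cite{GSZ} colour a pair $\xi<\eta$ by a basic neighbourhood on which $p_\xi\to\Diamond p_\eta$ holds. This requires a small local base, whereas even a countable space can have character $\mc$. We instead run the ramification argument behind the Erd\H os--Rado theorem together with a descent through the space.

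For a subset $A$ of a scattered space, let $D_\lambda(A)$ be the set of points $y$ which lie in the closure of some $B\subseteq A$ such that $|B|\le\lambda$ and all points of $B$ have rank less than $\rho(y)$. Note that $D_\lambda(D_\lambda(A))\subseteq D_\lambda(A)$. If the tightness is at most $\lambda$, then $D_\lambda(A)=d(A)$.

\begin{lem}\label{lem:descent}
Let $X$ be scattered, $x\in X$ and $\kappa=(2^\lambda)^+$. There are no sets $P_\xi\subseteq X$ and open neighbourhoods $U_{\xi\eta}$ of $x$ such that, for all $\xi<\eta<\kappa$,
\[
x\in D_\lambda(P_\xi)\qquad\text{and}\qquad P_\xi\cap U_{\xi\eta}\subseteq D_\lambda(P_\eta).
\]
\end{lem}

\begin{proof}
Suppose there are. If $y\in D_\lambda(P_\eta)$, fix a witness $B(y,\eta)\subseteq P_\eta$; otherwise put $B(y,\eta)=\varnothing$. For $S\subseteq\kappa$ with $|S|\le\lambda$, let $Y(S)$ be the least set containing $x$ which includes $B(y,\eta)$ whenever it contains $y$ and $\eta\in S$. Then $|Y(S)|\le\lambda$. For $\eta$ above all members of $S$, put
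\[
\tp(\eta/S)=\set{(y,\xi)\in Y(S)\times S:y\in U_{\xi\eta}}.
\]
There are at most $2^\lambda$ types over $S$, and each ordinal below $\kappa$ has at most $2^\lambda$ subsets of size at most $\lambda$. So there is $\delta<\kappa$ of cofinality $\lambda^+$ such that every type realised over such a subset of $\delta$ is realised below $\delta$. Recursively choose an increasing sequence $\tup{\alpha_j:j<\lambda^+}$ below $\delta$ with
\begin{equation}\label{eq:end}
\tp(\alpha_j/S_j)=\tp(\delta/S_j),\qquad\text{where }S_j=\set{\alpha_l:l<j}.
\end{equation}

Call $y\in\bigcup_jY(S_j)$ \emph{persistent} if
\begin{enumerate}[(i)]
\item $y\in D_\lambda(P_{\alpha_j})$ for all sufficiently large $j<\lambda^+$, and
\item $y\in U_{\alpha_j\delta}$ for unboundedly many $j<\lambda^+$.
\end{enumerate}
The point $x$ is persistent. Let $y$ be a persistent point of least rank, and choose $l$ with $y\in D_\lambda(P_{\alpha_l})\cap U_{\alpha_l\delta}$. For each $j$ as in (ii), the neighbourhood $U_{\alpha_l\delta}\cap U_{\alpha_j\delta}$ of $y$ meets $B(y,\alpha_l)$. Since $|B(y,\alpha_l)|\le\lambda$, one point $z\in B(y,\alpha_l)$ lies in $U_{\alpha_l\delta}\cap U_{\alpha_j\delta}$ for unboundedly many $j$.

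For all sufficiently large $j$ we have $l<j$ and $z\in Y(S_j)$. Then \eqref{eq:end} gives $z\in U_{\alpha_l\alpha_j}$, and as $z\in P_{\alpha_l}$, it follows that $z\in D_\lambda(P_{\alpha_j})$. Hence $z$ is persistent. But $\rho(z)<\rho(y)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:tight}
If $\kappa>2^\lambda$, then $\Gamma_\kappa$ is not satisfiable in any scattered space of tightness at most $\lambda$.
\end{thm}

\begin{proof}
We may assume $\kappa=(2^\lambda)^+$. Suppose $x\models\Gamma_\kappa$. Let $P_\xi$ be the set of points of rank less than $\rho(x)$ satisfying $p_\xi$. Let $U_{\xi\eta}$ be an open neighbourhood of $x$ whose other points satisfy $p_\xi\to\Diamond p_\eta$. Since $D_\lambda=d$, these sets contradict Lemma~\ref{lem:descent}.
\end{proof}

\begin{cor}\label{cor:L}
Assume that $V=L$, or that GCH holds and $\kappa$ is regular. Then $\gl(\PP)$ is strongly complete with respect to $\Omega_\kappa$ if and only if $|\PP|\le\kappa^+$. No space of cardinality $\kappa$ handles a larger language.
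\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:successor} and \ref{thm:tight}.
\end{proof}

Locally compact spaces, such as the ordinals, can have arbitrarily large tightness. Nevertheless, a suitable set of formulas makes them behave as if they were countably tight.

\begin{thm}\label{thm:compact}
There is a $\gl$-consistent set in $\mc^+$ variables which is not satisfiable in any locally compact Hausdorff scattered space.
\end{thm}

\begin{proof}
Write $\triangleright\varphi$ for $\Diamond\varphi\wedge\neg\Diamond\Diamond\varphi$. For $\xi<\eta<\mc^+$, let
\[
\theta_{\xi\eta}=(p_\xi\to\triangleright q_{\xi\eta})\wedge(q_{\xi\eta}\to\triangleright p_\eta),
\]
and let $\Sigma$ consist of $p_0$ and all formulas $\theta_{\xi\eta}\wedge\Box\theta_{\xi\eta}$.

To see that $\Sigma$ is consistent, let $E\subseteq\mc^+$ be finite with $0\in E$. Form a finite tree whose root is labelled $p_0$. A node labelled $p_\xi$ has one child labelled $q_{\xi\eta}$ for each $\eta>\xi$ in $E$, and a node labelled $q_{\xi\eta}$ has one child, labelled $p_\eta$. Let each node see all its descendants and satisfy only the variable labelling it. Indices increase along branches, so $\theta_{\xi\eta}$ holds everywhere for $\xi<\eta$ in $E$.

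Now consider a model on a locally compact Hausdorff scattered space. We claim that $\inter{\triangleright\varphi}\subseteq D_\omega\inter\varphi$. If $y\models\triangleright\varphi$, choose a compact neighbourhood $K$ of $y$ whose other points have smaller rank and lie outside $d\inter\varphi$. Since $y\in d\inter\varphi$, there is a countably infinite $B\subseteq\inter\varphi\cap K\setminus\set y$. It has a limit point in $K$, which can only be $y$. This proves the claim.

Suppose $x\models\Sigma$. Put $P_\xi=\inter{p_\xi}$, and let $U_{\xi\eta}$ be the interior of $\inter{\theta_{\xi\eta}}$, which contains $x$. By the claim and the openness of $U_{\xi\eta}$,
\[
P_\xi\cap U_{\xi\eta}\subseteq D_\omega(\inter{q_{\xi\eta}}\cap U_{\xi\eta})\subseteq D_\omega(D_\omega(P_\eta))\subseteq D_\omega(P_\eta).
\]
In particular, $x\in D_\omega(P_\eta)$ for all $\eta>0$. After discarding the index $0$, this contradicts Lemma~\ref{lem:descent}.
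\end{proof}

\section{Strong Completeness for Languages of Size at most \texorpdfstring{$2^\lambda$}{2\^{}lambda}}

In this section $\lo$ is $\gl$ or $\glp$, and $Z$ is a space as in Fact~\ref{fact:logic}(1). For $\gl$ there is just one topology $\tau_0$. We first attach to copies of $Z$ all their ultrabouquets, in the sense of \cite{She,Sha}.

Let $I=\lambda\times Z$. For $i=(\nu,z)\in I$, put $z_i=z$, and let $Z_i$ be a copy of the open subspace $Z\setminus\set{z_i}$. Let $Y$ be the disjoint sum of the $Z_i$, and set
\[
K_\lambda=Y\cup\set{\UU:\UU\text{ is an ultrafilter on }I}.
\]
A set $O\subseteq K_\lambda$ is $\tau_n$-open if $O\cap Y$ is $\tau_n$-open in $Y$ and, for every ultrafilter $\UU\in O$,
\[
\set{i:O\cap Z_i\text{ contains a punctured $\tau_n$-neighbourhood of }z_i}\in\UU.
\]
Each $Y\cup\set\UU$ is open and has cardinality $\lambda$, so $K_\lambda$ has tightness at most $\lambda$. It is Hausdorff, since $Z$ is Hausdorff and distinct ultrafilters contain disjoint sets.

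Given $\UU$ and valuations $v_i$ on $Z$, for $i\in I$, define a valuation on $Y\cup\set\UU$ as follows. Use $v_i$ on $Z_i$, and make $p$ true at $\UU$ if and only if $\set{i:z_i\in v_i(p)}\in\UU$.

\begin{lem}\label{lem:los}
Under this valuation, $\UU\models\varphi$ if and only if
\[
\set{i:(Z,v_i),z_i\models\varphi}\in\UU.
\]
Moreover, $K_\lambda$ is an $\lo$-space.
\end{lem}

\begin{proof}
Truth on $Z_i$ agrees with truth in $(Z,v_i)$, as $Z_i$ is open in both spaces. So the equivalence for $[n]\varphi$ is immediate from the definition of $\tau_n$. It holds for variables by definition, and passes to Boolean combinations because $\UU$ is an ultrafilter.

Every valuation on $Y\cup\set\UU$ arises in this way: give each $z_i$ the variables which are true at $\UU$. Hence all theorems of $\lo$ are valid in each of the open sets $Y\cup\set\UU$, and these cover $K_\lambda$.
\end{proof}

The use of Fact~\ref{fact:hmp} in the next proof extends the use of a countable family of finite models in \cite[Section~4]{GZ}.

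\begin{thm}\label{thm:exact}
Let $|\PP|=\kappa$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\kappa\le2^\lambda$.
\item $\lo(\PP)$ is strongly complete with respect to $K_\lambda$.
\item $\lo(\PP)$ is strongly complete with respect to some $\lo$-space of tightness at most $\lambda$.
\item $\Gamma_\kappa$ is satisfiable in a scattered space of tightness at most $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(1) is Theorem~\ref{thm:tight}.

Assume (1). Up to renaming of variables there are only countably many formulas. So there is a countable $\mathcal A\subseteq\mathcal P(Z)$ such that each consistent formula is satisfiable in $Z$ by a valuation with values in $\mathcal A$. Take $v_\nu:\PP\to\mathcal A$ from Fact~\ref{fact:hmp}, and put $v_i=v_\nu$ for $i=(\nu,z)$. Then
\[
J_\varphi=\set{i\in I:(Z,v_i),z_i\models\varphi}
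\]
is non-empty for each consistent $\varphi$, and $J_\varphi\cap J_\psi=J_{\varphi\wedge\psi}$. If $\Gamma$ is consistent, some ultrafilter $\UU$ therefore contains $J_\varphi$ for all $\varphi\in\Gamma$. By Lemma~\ref{lem:los}, $\UU\models\Gamma$.
\end{proof}

The space $K_\lambda$ is small only locally. To pass to a space of cardinality $\lambda$, we need countably many ultrafilters which serve all consistent sets at once. The following lemma is a modal version of the classical construction of universal models, by way of Robinson's joint consistency argument.

\begin{lem}\label{lem:universal}
Let $\PP=\set{p_\xi:\xi<\kappa}$, and let $T$ be a maximal $\lo$-consistent set of variable-free formulas. There is an $\lo$-consistent set $\Sigma_T$, in at most $2^{<\kappa}+\mc$ variables, such that every maximal $\lo(\PP)$-consistent $\Gamma\supseteq T$ is mapped into $\Sigma_T$ by a renaming of variables.
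\end{lem}

\begin{proof}
A \emph{node} of level $\xi<\kappa$ is a maximal consistent set $\Delta\supseteq T$ in the variables $p_\eta$, $\eta\le\xi$. There are at most $2^{<\kappa}+\mc$ nodes. For $\eta\le\xi$, let $\Delta\restr\eta$ be the unique node of level $\eta$ contained in $\Delta$. Introduce a variable $q_\Delta$ for each node. Let $\Delta^*$ result from $\Delta$ by replacing each $p_\eta$ with $q_{\Delta\restr\eta}$; it is maximal consistent in its own variables. Put $\Sigma_T=\bigcup_\Delta\Delta^*$. Any maximal consistent $\Gamma\supseteq T$ is mapped into $\Sigma_T$ by $p_\xi\mapsto q_{\Gamma\restr\xi}$.

We show by induction on $m$ that $\Delta_0^*\cup\dots\cup\Delta_m^*$ is consistent. Let $m>0$. For $k<m$, the variables shared by $\Delta_m^*$ and $\Delta_k^*$ form an initial segment of the sequence $\tup{q_{\Delta_m\restr\eta}}_\eta$. Choose $k<m$ for which this segment $R$ is longest. Then $R$ contains every variable that $\Delta_m^*$ shares with the earlier sets. Also, $\Delta_m^*$ and $\Delta_k^*$ contain the same formulas over $R$. Indeed, such a formula is decided by $T$ or by $\Delta^*$ for a common restriction $\Delta$ of the two nodes.

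If the union were inconsistent, we would have $\vdash\varphi\to\neg\psi$ for some $\varphi\in\Delta_m^*$ and some conjunction $\psi$ of members of the earlier sets. By Fact~\ref{fact:logic}(2) there is an interpolant $\chi$ over $R$. Then $\chi\in\Delta_m^*$, so $\chi\in\Delta_k^*$. Since $\vdash\chi\to\neg\psi$, this contradicts the induction hypothesis.
\end{proof}

\begin{thm}\label{thm:small}
If $|\PP|\le\kappa$ and $2^{<\kappa}\le2^\lambda$, then $\lo(\PP)$ is strongly complete with respect to a single Hausdorff $\lo$-space of cardinality $\lambda$.
\end{thm}

\begin{proof}
Each $\Sigma_T$ has at most $2^\lambda$ variables. By the proof of Theorem~\ref{thm:exact}, it is satisfiable at an ultrafilter $\UU_T\in K_\lambda$. Let $X$ consist of $Y$ and the points $\UU_T$. This is an open subspace of $K_\lambda$, and it has cardinality $\lambda$ by Fact~\ref{fact:logic}(3). By Lemma~\ref{lem:universal}, every maximal consistent set whose variable-free part is $T$ is satisfiable at $\UU_T$.
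\end{proof}

\begin{thm}\label{thm:converse}
Suppose $\kappa=2^\lambda$ is regular, $|\PP|=\kappa$, and $\lo(\PP)$ is strongly complete with respect to an $\lo$-space $X$ of cardinality at most $\lambda$. Then $2^\mu\le\kappa$ whenever $\mu^+<\kappa$.
\end{thm}

\begin{proof}
For $x\in X$, define a strict partial order on $\mathcal P(X)$ by
\[
A<_xB\quad\Longleftrightarrow\quad x\notin d(A\setminus B)\text{ and }x\in d(B\setminus A).
\]
Extend each $<_x$ to a linear order, and let $H$ be an ordered sum of these linear orders. Then $|H|\le\kappa$.

For a linear order $Q$ of size $\kappa$, the set
\[
\set{\Box(p_a\to p_b)\wedge\Diamond(p_b\wedge\neg p_a):a<b\text{ in }Q}
\]
is consistent, since each finite subset holds at the root of a finite tree of height one. So it holds at some $x\in X$, and then $a\mapsto\inter{p_a}$ is strictly increasing with respect to $<_x$. Thus $H$ embeds every linear order of size $\kappa$, and Fact~\ref{fact:universal} applies.
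\end{proof}

The last two theorems give the following conclusions for both $\gl$ and $\glp$.

\begin{cor}
\begin{enumerate}[(1)]
\item For every $\lambda$, the logic in $\lambda^+$ variables is strongly complete with respect to a Hausdorff space of cardinality $\lambda$. In particular, $\glp$ in $\aleph_1$ variables is strongly complete with respect to a countable space.
\item If $2^{<\mc}=\mc$, for example under Martin's axiom, then the logic in $\mc$ variables is strongly complete with respect to a countable Hausdorff space. If $\mc$ is a regular limit cardinal, the converse also holds.
\item The existence of a countable space for which the logic in $\mc$ variables is strongly complete is independent of $\mathrm{ZFC}+\mc=\aleph_3$. It holds if $2^{\aleph_2}=\aleph_3$ and fails if $2^{\aleph_1}>\aleph_3$.
\end{enumerate}
\end{cor}

For regular $\mc$, the only case of the countable-space problem which these results leave undecided is $\mc=\mu^+$ with $2^{<\mu}\le\mc<2^\mu$.

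\end{document}
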